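\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{mainth}{Theorem}
\newtheorem*{theoNoNum}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{remark}[proposition]{Remark}
\def\N{{\mathbb N}}\def\Z{{\mathbb Z}}\def\K{{\mathbb K}}
\def\CA{{\mathcal A}}\def\CT{{\mathcal T}}\def\TM{{\mathrm{TM}}}

\begin{document}
\title{Freezing phase transitions for subshifts of linear complexity,
and the critical temperature of the Thue-Morse subshift}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On a full shift, we study the potential $-1/n$, where $n$ is the length of the
longest prefix which occurs in a given subshift $\K$. When $\K$ is infinite,
irreducible and of linear complexity, we prove that there is a freezing phase
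transition if and only if the powers in $\K$ are bounded, and that the speed
$1/n$ is then optimal. Thus every primitive substitution freezes, and a Sturmian
subshift freezes exactly when its partial quotients are bounded. For the
Thue-Morse subshift, treated by B\'edaride, Cassaigne, Hubert and Leplaideur with
the bound $\beta_c<16.6$, we give an exact equation for the transition point
$\beta_c$ and prove $4<\beta_c<5$. For the potential $\log(1-1/n)$ the equation
only involves a $2\times2$ matrix, and the transition has infinite order.
\end{abstract}

\section{Introduction}

Let $\K$ be a subshift of the full shift $\CA^\N$, and let $\delta(x)$ be the
length of the longest prefix of $x$ which occurs in $\K$. To a continuous
potential $V\le0$ vanishing exactly on $\K$ we attach the pressure function
$$P(\beta)=\sup_\mu\Big\{h_\mu+\beta\int V\,d\mu\Big\},\qquad\beta\ge0,$$
where $\mu$ ranges over the invariant probabilities of the full shift. The
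potential \emph{freezes} if $P$ reaches the topological entropy of $\K$ at some
finite $\beta$. The first such parameter is denoted $\beta_c$. The classical
example is due to Hofbauer \cite{Hof}: there $\K$ is a fixed point and $V$
behaves like $-1/\delta$.

Bruin and Leplaideur \cite{BL13,BL15} proposed to take for $\K$ a substitution
subshift, as a model of a quasicrystal. Freezing at speed $1/\delta$ was stated
for the Fibonacci substitution in \cite{BL15}, and along the same lines for other
substitutions in \cite{BHL,Emme}. However, the arguments of \cite{BL13,BL15} are
incomplete, see \cite{BCHL,CKQ}. B\'edaride, Cassaigne, Hubert and Leplaideur
\cite{BCHL} then proved freezing for the Thue-Morse subshift $\TM$. For the
potential $V_0=-\log(1+1/\delta)$ they obtained $\beta_c<16.6$, reported
experiments suggesting $4<\beta_c<6$, and asked for the exact
value.\footnote{This is the potential used in the computations and experiments of
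\cite{BCHL}. Their definition of $V_0$ has $\delta+1$ in place of $\delta$. That
variant is at most $\frac23V_0$ by concavity, so Theorem \ref{thm-tm} gives
$4<\beta_c<7.5$ for it, as well as an exact equation.}

Here is an informal version of our results.

\begin{theoNoNum}
For an infinite irreducible subshift of linear complexity, a potential comparable
to $-1/\delta$ freezes if and only if the subshift has bounded powers. For the
Thue-Morse subshift and the potentials $-1/\delta$ and $V_0$, the transition
point is the unique root of an explicit equation, and it lies in $(4,5)$.
\end{theoNoNum}

The equation involves infinite series, and we have no closed form for its root.
Beyond linear complexity we give a sufficient condition for freezing, but no
classification.

\medskip
{\bf Related works.} Chazottes, Kucherenko and Quas \cite{CKQ} construct a
freezing potential for every subshift, in every dimension. In dimension one their
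speed is $\log^2n/n$ for subshifts of polynomial complexity, and $\log n/n$ for
Thue-Morse and Fibonacci. Theorem \ref{thm-entropy} removes a logarithm in both
cases. We borrow from them the idea of cutting an orbit into dyadic blocks of the
language. The gain comes from coding each block conditionally on the previous
one. Jiang, Li and Sun \cite{JLS} exclude freezing for a modulus of continuity
$f$ with $\liminf(f(1)+\dots+f(n))/\log n=0$, and show that this is sharp with a
subshift of positive entropy. For our subshifts with bounded powers the exact
condition for freezing is the stronger one $\inf nf(n)>0$. A lower bound on
$\beta_c$ for Fibonacci is given in \cite{IL}, and transitions of infinite order
were found in the quadratic family in \cite{CRL}. Accidents come from
\cite{BL13}, the inducing scheme from \cite{Lep}, and the infinite matrix indexed
by minimal forbidden words from \cite{BCHL}, where it is bounded from above. We
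compute this matrix exactly.

\subsection{Background}

The alphabet $\CA$ is finite and $\sigma$ is the shift. A subshift is a non-empty
closed set $\K\ne\CA^\N$ with $\sigma\K\subset\K$. We write $L$ for its language,
$L_n$ for the words of length $n$ in $L$, $p(n)=\#L_n$, and $h(\K)$ for its
entropy. We say that $\K$
\begin{itemize}
\item is \emph{irreducible} if for all $u,v\in L$ some word $uwv$ is in $L$
(this holds if $\K$ is minimal);
\item has \emph{linear complexity} if $p(n)=O(n)$;
\item has \emph{bounded powers} if, for some $R$, no word $u^R$ with $u$
non-empty is in $L$.
\end{itemize}
Let $\K_n$ be the subshift of finite type formed by the points whose factors of
length $n$ are all in $L$, and let $h_n$ be its entropy. We also set
$$D(n)=\max_{w\in L_n}\#\{w'\in\CA^n:\ ww'\in L\}.$$
Since $p(kn)\le p(n)D(n)^{k-1}$, we have $e^{nh(\K)}\le D(n)\le p(n)$.

The letter $f$ always denotes a positive sequence tending to $0$, and
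$V_f=-f\circ\delta$, with $V_f=0$ on $\K$. Let $\Xi$ be the set of continuous
potentials such that $C^{-1}/(\delta+1)\le-V\le C/(\delta+1)$ for some $C$. It
contains the potentials of \cite{BCHL}.

Clearly $P\ge h(\K)$. We put $\beta_c=\infty$ if $V$ does not freeze. Note that
$V\le V'$ implies $\beta_c(V)\le\beta_c(V')$. For $\beta>\beta_c$ we have
$h_\mu+\beta\int Vd\mu\le h(\K)+(\beta-\beta_c)\int Vd\mu$, so the equilibrium
states are exactly the measures of maximal entropy of $\K$.

\subsection{Main results}

\begin{mainth}\label{thm-lin}
Let $\K$ be an infinite irreducible subshift of linear complexity.
\begin{enumerate}
\item A potential $V\in\Xi$ freezes if and only if $\K$ has bounded powers.
\item If $\K$ has bounded powers and $f$ is non-increasing, then $V_f$ freezes if
and only if $\inf_{n\ge1}nf(n)>0$.
\item If $f$ is non-increasing and $\inf f(2n)/f(n)>0$, then $V_f$ freezes if and
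only if $h_n=O(f(n))$, with no assumption on powers.
\end{enumerate}
\end{mainth}

\begin{corollary}\label{cor-ex}
Let $V\in\Xi$. If $\K$ is linearly recurrent, for instance if it comes from a
primitive substitution, then $V$ freezes. If $\K$ is Sturmian, then $V$ freezes
if and only if the slope has bounded partial quotients.
\end{corollary}

The second theorem needs some notation. For $n\ge1$, let $d_n=1$ if the $2$-adic
valuation of $n$ is even and $d_n=0$ otherwise. Then $d=d_1d_2\dots$ is the
period-doubling word. Let $e_a(r)$ be the number of factors of $d$ of length
$r+1$ which begin with $a$ and end with $1$, and let $e=e_0+e_1$. For $j,c\ge0$
and $r=\lfloor c/2^j\rfloor$, set
$$N_j(c)=\begin{cases}d_c\,e(r)&\text{if }2^j\nmid c,\\
e_1(r)&\text{if $2^j\mid c$ and $j$ is even},\\
e_0(r)&\text{if $2^j\mid c$ and $j$ is odd}.\end{cases}$$
Given $j\ge0$ and $s,s'\in\{1,2\}$, we write $n_c=4c+s+2^js'$, and $\sum'$
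denotes the sum over the integers $c\ge0$ with $n_c>3\cdot2^j$. Define the
$2\times2$ matrices
$$T_{ss'}(j)={\sum}'N_j(c)\Big(\frac{3\cdot2^{j/2}}{n_c}\Big)^{\beta},\qquad
M(\beta)=T(0)+\sum_{j\ge1}\big(T(j)+{}^tT(j)\big).$$
Let $\lambda(\beta)$ be the largest eigenvalue of the symmetric matrix
$M(\beta)$. The infinite symmetric matrix $A(\beta,z)$ is given by Equation
\eqref{eq-A}, and $\|\cdot\|$ is the operator norm on $\ell^2$.

\begin{mainth}\label{thm-tm}
The equation $\lambda(\beta)=1$ has a unique root $\beta_*>2$, and
$4<\beta_*<5$. Let $\K=\TM$ and $V=V_f$ with $nf(n)\to1$.
\begin{enumerate}
\item The transition point $\beta_c$ is the unique root $\beta>2$ of
$\|A(\beta,0)\|=1$, and $\beta_c\ge\beta_*$.
\item If $f(n)\ge\log\frac n{n-1}$ for all $n\ge2$, then $\beta_c=\beta_*$. This
applies to $-1/(\delta-1)$ and to $V_*=\log(1-1/\delta)$.
\item We have $4<\beta_c(-1/\delta)\le\beta_c(V_0)<5$.
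\item For $V_*$ there is $C>0$ such that, for small $\varepsilon>0$,
$$\exp\big(-C/\sqrt\varepsilon\big)\le P(\beta_*-\varepsilon)\le
\exp\big(-1/(C\sqrt\varepsilon)\big).$$
At $\beta_*$, the only equilibrium state is the invariant measure of $\TM$.
\end{enumerate}
\end{mainth}

A rough evaluation, which we do not use, gives $\beta_*\approx4.1$. We do not
know whether $\beta_c(-1/\delta)=\beta_*$.

The last two theorems hold for every subshift. Put $D_0=\#\CA$, $D_k=D(2^k)$ for
$k\ge1$, and $\omega_k=2^{-k}\log(4D_k)$. Then $\omega_k>h(\K)$, and $\omega_k$
tends to $\omega_\infty:=h(\K)$. Let $k(x)$ be the least $k\ge0$ with
$\delta(x)<2^{k+2}$, and $k(x)=\infty$ on $\K$.

\begin{mainth}\label{thm-entropy}
Every invariant probability $\mu$ on $\CA^\N$ satisfies
$$h_\mu\le\int\omega_{k(x)}\,d\mu(x).$$
In particular, every $V\in\Xi$ freezes if $D(n)=O(e^{nh(\K)})$. If
$p(n)e^{-nh(\K)}$ grows at most polynomially, then $V_f$ freezes for
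$f(n)\sim\log n/n$.
\end{mainth}

\begin{mainth}\label{thm-below}
Let $V=V_f$. The pressure is analytic on $(0,\beta_c)$. For $\beta<\beta_c$ the
equilibrium state is unique and has full support. Thus $\beta_c$ is the only
phase transition, and there is none if $V$ does not freeze.
\end{mainth}

\begin{remark}
On $\CA^\Z$, the least $r$ with $x_{-r}\dots x_r\notin L$ has the same law as
$\lceil\delta/2\rceil$ under every invariant measure. Hence the one-sided and
two-sided settings lead to the same pressure functions, after this change of
variable.
\end{remark}

\section{More definitions and tools}

\subsection{Return words}

Let $V=V_f$ and $w\notin L$. Let $R(w)$ be the set of non-empty words $r$ such
that $w$ occurs in $rw$ as a prefix, as a suffix, and nowhere else. Since
$w\notin L$, the sum $E(r)=\sum_{n<|r|}f(\delta(\sigma^nx))$ takes the same value
at all points $x$ of the cylinder $[rw]$. Set
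$$Z_w(\beta,z)=\sum_{r\in R(w)}e^{-\beta E(r)-z|r|}\in(0,+\infty].$$
A \emph{minimal forbidden word} is a word outside $L$ whose proper factors are in
$L$. The next statement is proved in the appendix.

\begin{proposition}\label{prop-Z}
Let $z\ge h(\K)$. Then $P(\beta)\le z$ if and only if $Z_w(\beta,z)\le1$ for
every minimal forbidden word $w$.
\end{proposition}

\subsection{The Thue-Morse language}\label{sec-tm}

Let $\theta:0\mapsto01,\ 1\mapsto10$, with fixed point $t=t_0t_1\dots=0110\dots$
A bar denotes the complement, that is the exchange of $0$ and $1$. We use the
following classical facts, see \cite{Cas,Que} and \cite[Section 2.2]{BCHL}.
\begin{itemize}
\item The subshift $\TM$ is uniquely ergodic with zero entropy. Its language is
closed under complement and under reversal.
\item We have $t_{n-1}\ne t_n$ if and only if $d_n=1$.
\item All occurrences in $t$ of a factor of length at least $4$ have the same
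parity.
\item Up to complement, the minimal forbidden words are $000$ and, for $i\ge0$,
the central factors of length $3\cdot2^i+2$ of $\theta^i(00100)$ and of
$\theta^i(10101)$.
\end{itemize}
We label these classes of words by $(-1,2)$, $(i,1)$ and $(i,2)$ respectively,
and call $I$ the set of labels. If $avb$ has label $(i,s)$, with $a,b$ letters,
then $|v|=\ell_i$, where $\ell_{-1}=1$ and $\ell_i=3\cdot2^i$ for $i\ge0$.
Reversal preserves each class. Note also that $\delta\ge2$ everywhere.

Listing the factors of $d$ of length at most $8$ gives
\begin{equation}\label{eq-table}
\begin{array}{c|cccccccc}r&0&1&2&3&4&5&6&7\\\hline
e_1(r)&1&1&2&2&4&4&5&4\\ e_0(r)&0&1&1&2&1&3&2&4\end{array}
\end{equation}
A factor of $d$ of length $r$ is determined by the place of the index of largest
valuation and by the letter at that place. Hence
\begin{equation}\label{eq-N}
e(r)\le2r\quad(r\ge1),\qquad
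N_j(c)\le e(\lfloor c/2^j\rfloor)\le2^{-j}n_c .
\end{equation}

\subsection{Accidents}

Here $\K=\TM$. Consider the graph whose vertices are the minimal forbidden words,
and whose edges from $avb$ to $a'v'b'$ are the words $u\in L$ with prefix $vb$
and suffix $a'v'$. With $\Phi(n)=zn+\beta\sum_{k=2}^nf(k)$, we give this edge the
weight $W(|u|,|v|,|v'|)$, where
$$W(n,\ell,\ell')=\exp\big(-\Phi(n)+\tfrac12\Phi(\ell)+\tfrac12\Phi(\ell')\big).$$
The weight of a path is the product of the weights of its edges.

\begin{lemma}\label{lem-acc}
For a vertex $w$, the sum $Z_w(\beta,z)$ is the total weight of the paths from
$w$ to $w$ which do not visit $w$ in between.
\end{lemma}
\begin{proof}
Let $r\in R(w)$. The occurrences of minimal forbidden words in $rw$ are never
nested. So they occupy intervals $[m_k,m'_k]$, $0\le k\le q$, with both ends
increasing in $k$. Write them $a_kv^kb_k$; the first and the last are $w$. The
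factor $u^k$ lying strictly between $m_k$ and $m'_{k+1}$ contains no minimal
forbidden word. Thus it is in $L$, and it is an edge.

Conversely, glue the edges of a path along the words $v^k$ and add the two
extreme letters. A factor which contains none of the occurrences $a_kv^kb_k$ lies
in one edge, so no other minimal forbidden word occurs. This gives a bijection
between $R(w)$ and the paths of the statement.

For $x\in[rw]$ and $m_k<n\le m_{k+1}$ we have $\delta(\sigma^nx)=m'_{k+1}-n$.
These values run from $|u^k|$ down to $|v^{k+1}|+1$. As
$\delta(x)=\delta(\sigma^{|r|}x)$, we get
$\beta E(r)+z|r|=\sum_k(\Phi(|u^k|)-\Phi(|v^{k+1}|))$. We conclude with
$v^q=v^0$.
\end{proof}

\section{Main tool: proof of Theorem \ref{thm-entropy}}

Fix $N=2^m$ and $x\in\CA^\N$. Call a dyadic interval
$[a2^k,(a+1)2^k)\subset[N,2N)$ \emph{good} if the word read by $x$ on the doubled
interval $[(a-1)2^k,(a+1)2^k)$ is in $L$. The two halves of a good interval are
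good. Starting from $[N,2N)$, cut in two every interval which is not good and has
length at least $2$. We obtain a binary tree whose leaves partition $[N,2N)$. Let
$k_n(x)$ be such that the leaf containing $n$ has length $2^{k_n(x)}$.

Fix the word $x_0\dots x_{N-1}$ and the tree, and fill the leaves from left to
right. A leaf of length $2^k$ can be filled in at most $D_k$ ways: either $k=0$,
or the leaf is good and the preceding $2^k$ letters are already known. Moreover a
tree with $l$ leaves has $2l-1$ nodes, and is described by a prefix code with one
bit per node. Hence $\sum4^{-l}\le1$, the sum being over all trees. Therefore,
for each value of $x_0\dots x_{N-1}$,
$$\sum_{x_N\dots x_{2N-1}}\exp\Big(-\sum_{N\le n<2N}\omega_{k_n(x)}\Big)
=\sum_{x_N\dots x_{2N-1}}\ \prod_{\text{leaves}}\frac1{4D_k}\le1,$$
where $2^k$ is the length of the leaf. By Jensen's inequality,
$$Nh_\mu\le H_\mu(x_N\dots x_{2N-1}\mid x_0\dots x_{N-1})
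\le\sum_{N\le n<2N}\int\omega_{k_n}\,d\mu .$$
For $k<m$, we have $k_n\le k$ if and only if the dyadic interval of length
$2^{k+1}$ containing $n$ is not good. By invariance, this event has measure
$\mu(\delta<2^{k+2})=\mu(k(x)\le k)$. So each $k_n$ has the law of
$\min(m,k(x))$, and $h_\mu\le\int\omega_{\min(m,k(x))}d\mu$. Letting
$m\to\infty$ proves the inequality.

It follows that $P(\beta)=h(\K)$ as soon as
$-\beta V(x)\ge\omega_{k(x)}-h(\K)$ for all $x$. In the two cases of the
statement, $\omega_k-h(\K)$ is $O(2^{-k})$ and $O((k+1)2^{-k})$ respectively.
Since $2^{k(x)}$ is comparable to $\delta(x)+1$, the theorem follows.\qed

\section{Proof of Theorem \ref{thm-lin}}

In this section $\K$ is infinite and irreducible, and $p(n)\le Cn$ for $n\ge1$.
A word is \emph{right special} if it has at least two extensions in $L$ by one
letter on the right. There is such a word of each length, since otherwise $\K$
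would be finite. Hence $D(n)\ge2$.

\subsection{Extensions and powers}

\begin{lemma}\label{lem-loop}
For $n\ge1$ we have $\log D(n)\le(C+1)\,n\,h_n$.
\end{lemma}
\begin{proof}
The Rauzy graph with vertices $L_n$ and edges $L_{n+1}$ is strongly connected,
and its infinite paths are the points of $\K_{n+1}$. Some vertex is the origin of
$D(n)$ distinct paths of length $n$. Complete each of them to a loop of length at
most $n+p(n)$. These loops differ within their first $n$ steps, so distinct
sequences of $q$ loops give paths which differ within their first $q(n+p(n))$
steps. Thus $h_n\ge h_{n+1}\ge\log D(n)/(n+p(n))$.
\end{proof}

\begin{lemma}\label{lem-powers}
The sequence $D(n)$ is bounded if and only if $\K$ has bounded powers.
\end{lemma}
\begin{proof}
Assume that $L$ contains no $R$-th power, and let $n\ge2$. The sum of
$p(m+1)-p(m)$ over $n/2\le m\le n$ is at most $2Cn$. So for some $m$ in this
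range there are at most $4C$ right special words of length $m$. Extend a word of
$L_n$ letter by letter, $n$ times. A choice arises only when the current suffix
of length $m$ is right special. Two occurrences of a word of length $m$ at
distance $q\le m/R$ would create a factor of period $q$ and length greater than
$Rq$. Hence occurrences are more than $n/(2R)$ apart, and each right special word
is met at most $2R$ times. We obtain $D(n)\le(\#\CA)^{8RC}$.

Conversely, assume $u^{2R}\in L$, and put $q=|u|$, $n=Rq$. As $\K$ is infinite,
some word of $L$ is not a factor of $u^\infty$. By irreducibility there is a word
$ya\in L$, where $y$ is a prefix of $u^\infty$ with $|y|\ge2n$, and the letter
$a$ breaks the period $q$. The suffix $w$ of $y$ of length $n$ also occurs with
its end at distance $iq$ from the end of $y$, for $0\le i<R$. Extend $ya$ in $L$
and read the $n$ letters after each of these occurrences. The $i$-th extension of
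$w$ first breaks the period at its letter number $iq+1$. So these extensions are
distinct, and $D(n)\ge R$.
\end{proof}

\subsection{Conclusion}

Let $f$ be non-increasing and assume that $V_f$ freezes. A measure of maximal
entropy of $\K_n$ satisfies $\delta\ge n$ almost everywhere. Since $h(\K)=0$, we
get $0=P(\beta_c)\ge h_n-\beta_cf(n)$. With Lemma \ref{lem-loop},
\begin{equation}\label{eq-nec}
\log2\le\log D(n)\le(C+1)nh_n\le(C+1)\beta_c\,nf(n).
\end{equation}

(1) By comparison, it is enough to consider $f(n)=1/(n+1)$. If $\K$ has bounded
powers, then $V_f$ freezes by Lemma \ref{lem-powers} and Theorem
\ref{thm-entropy}. If $V_f$ freezes, then $D$ is bounded by \eqref{eq-nec}, and
$\K$ has bounded powers by Lemma \ref{lem-powers}.

(2) The condition is necessary by \eqref{eq-nec}, and sufficient by comparison
with (1).

(3) The condition is necessary by \eqref{eq-nec}. If it holds, then for $k\ge1$
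$$\omega_k\le3\cdot2^{-k}\log D(2^k)\le3(C+1)h_{2^k}=O\big(f(2^{k+2})\big).$$
Thus $\omega_{k(x)}=O(f(\delta(x)))$, and Theorem \ref{thm-entropy}
applies.\qed

\begin{proof}[Proof of Corollary \ref{cor-ex}]
The subshift of a primitive substitution is linearly recurrent. An infinite
linearly recurrent subshift is minimal, has linear complexity and has bounded
powers \cite{DHS}. If $\K$ is finite, then $D$ is bounded and Theorem
\ref{thm-entropy} applies directly. A Sturmian subshift is minimal with
$p(n)=n+1$, and it has bounded powers if and only if its slope has bounded
partial quotients \cite{Mig}.
\end{proof}

\section{Technical lemmas}

From now on, except in the appendix, $\K=\TM$, $V=V_f$ and $z\ge0$.

\subsection{The infinite matrix}

Let $\tilde A$ be the weighted adjacency matrix of the graph of accidents. The
complement acts on this graph and preserves the weights. Let $A=A(\beta,z)$ be
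the matrix of the quotient graph. It is indexed by $I$, and its entry for the
classes of $w$ and $w'$ is $\tilde A_{ww'}+\tilde A_{w\overline{w'}}$. Reversing
the edges shows that $A$ is symmetric.

\begin{proposition}\label{prop-norm}
We have $P(\beta)\le z$ if and only if $\|A(\beta,z)\|\le1$.
\end{proposition}
\begin{proof}
We use Lemma \ref{lem-acc} and the renewal equation. If $Z_w\le1$, then
$(\tilde A^n)_{ww}\le1$ for all $n$. If $Z_w>1$, this sequence is unbounded.
Next, $(A^n)_{ww}=(\tilde A^n)_{ww}+(\tilde A^n)_{w\bar w}$, so
$$(\tilde A^n)_{ww}\le(A^n)_{ww}\le\big(2(\tilde A^{2n})_{ww}\big)^{1/2}.$$
By Proposition \ref{prop-Z}, we have $P(\beta)\le z$ if and only if $(A^n)_{ww}$
is bounded in $n$ for each $w$. This is true if $\|A\|\le1$. If $\|A\|>1$, some
finite principal submatrix has an eigenvalue greater than $1$, and the traces of
its powers are unbounded.
\end{proof}

\begin{proposition}\label{prop-A}
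For $(i,s)$ and $(i+j,s')$ in $I$, with $j\ge0$,
\begin{equation}\label{eq-A}
A_{(i,s),(i+j,s')}=A_{(i+j,s'),(i,s)}
={\sum}'N_j(c)\,W\big(2^in_c,\ell_i,\ell_{i+j}\big).
\end{equation}
\end{proposition}
\begin{proof}
Let $avb$ have label $(i,s)$. We claim that $vb$ or its complement starts at
position $m$ in $t$ if and only if $m=2^i(4\alpha-s)$ with $d_\alpha=1$. We also
claim that $av$ or its complement is a suffix of $t_0\dots t_{m-1}$ if and only
if $m=2^i(4\alpha+s)$ with $d_\alpha=1$.

For $i=0$, the first condition says that $d_{m+1}d_{m+2}d_{m+3}$ is $110$ if
$s=1$, and $111$ if $s=2$. The second says that $d_{m-3}d_{m-2}d_{m-1}$ is $011$
or $111$ respectively. For $i=-1$ they say $d_{m+1}=0$ and $d_{m-1}=0$. In these
cases the claims follow from $d_{2n+1}=1$ and $d_{2n}=1-d_n$. For $i\ge1$, the
parity property of Section \ref{sec-tm} shows by induction that each occurrence
of $\theta^i(010)$ in $t$ is the image under $\theta^i$ of an occurrence of
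$010$. The neighbouring letters of either occurrence determine those of the
other. So we are reduced to $i=0$.

The edges from $(i,s)$ to $(i+j,s')$ are therefore, up to complement, the words
$$u=t_m\dots t_{m'-1},\qquad m=2^i(4\alpha-s),\quad m'=2^i(4\gamma+2^js'),$$
where $\gamma=2^j\gamma'$, $d_\alpha=d_{\gamma'}=1$ and $|u|>\ell_{i+j}$. With
$c=\gamma-\alpha$ we have $|u|=2^in_c$. The condition on $|u|$ amounts to
$n_c>3\cdot2^j$, which forces $c\ge0$.

Fix $c$ and let $r=\lfloor c/2^j\rfloor$. Knowing $u$ up to complement is the
same as knowing the letters $d_n$ for $m<n<m'$. Among these indices are the
$2^{i+j+2}\kappa$ with $\gamma'-r\le\kappa\le\gamma'$, and their letters carry
the same information as $d_{\gamma'-r}\dots d_{\gamma'}$. Any other index has the
same valuation as its distance to $2^{i+2}\gamma$, so its letter is prescribed.
We are thus counting the factors $d_{\gamma'-r}\dots d_{\gamma'}$ which end with
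$1$, under the constraint $d_\alpha=1$. If $2^j\nmid c$, the constraint reads
$d_c=1$. Otherwise it reads $d_{\gamma'-r}=1$ for even $j$, and $d_{\gamma'-r}=0$
for odd $j$. The number of edges is $N_j(c)$.
\end{proof}

\subsection{The scaling limit}

Let $\CT=\CT(\beta)$ be the symmetric matrix indexed by $\Z\times\{1,2\}$ with
$\CT_{(i,s),(i+j,s')}=T_{ss'}(j)$ for $j\ge0$. For the potential $V_*$ and $z=0$
we have $W(n,\ell,\ell')=(\sqrt{\ell\ell'}/n)^\beta$. In that case, by
\eqref{eq-A}, the matrices $A$ and $\CT$ agree on the indices with $i\ge0$, and
$A\le\CT$ entrywise on $I$, since $\ell_{-1}<3/2$.

By \eqref{eq-N}, we have $T_{ss'}(j)=O(2^{-j(\beta/2-1)})$ for $\beta>2$. So
$\lambda$ is finite on $(2,\infty)$. Every term of $M(\beta)$ has the form
$y^\beta$ with $y\le3/4$. Hence
\begin{equation}\label{eq-conv}
\log\lambda\text{ is convex},\qquad
\lambda(\beta+\varepsilon)\le(3/4)^\varepsilon\lambda(\beta)\quad(\varepsilon>0).
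\end{equation}
Let $(\phi_1,\phi_2)$ be the positive unit eigenvector of $M(\beta)$. If $\psi$
has finite support and $g_{i,s}=\phi_s\psi_{i,s}$, then expanding the square
gives
\begin{equation}\label{eq-gs}
\lambda\|g\|^2-\langle g,\CT g\rangle=\frac12\sum
\CT_{(i,s),(i',s')}\,\phi_s\phi_{s'}\,(\psi_{i,s}-\psi_{i',s'})^2 .
\end{equation}
Thus $\|\CT\|\le\lambda$. For $\psi_{i,s}=\max(0,\min(i,k-i))$ the right-hand
side is $O(k)$, while $\|g\|^2$ has order $k^3$. This vector satisfies
\begin{equation}\label{eq-tent}
\langle g,\CT g\rangle\ge(\lambda-Ck^{-2})\|g\|^2,
\end{equation}
and therefore $\|\CT\|=\lambda$.

\begin{lemma}\label{lem-mono}
If $nf(n)\to1$, the function $\beta\mapsto\|A(\beta,0)\|$ is finite, continuous
and strictly decreasing on $(2,\infty)$, and tends to $0$. It is at least
$\lambda(\beta)$.
\end{lemma}
\begin{proof}
If $2<\beta'<\beta$, then $\beta f(n)\ge\beta'\log\frac n{n-1}$ for large $n$.
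So $A(\beta,0)$ is bounded entrywise by a multiple of $\CT(\beta')$, and its norm
is finite. In \eqref{eq-A} we have $2^in_c\ge\frac43\ell_i$, and $\inf nf(n)>0$.
Hence each term is $y^\beta$ with $y\le y_0$ for some fixed $y_0<1$, and the
analogue of \eqref{eq-conv} holds. Finally, each term of \eqref{eq-A} tends to
the corresponding term of $T_{ss'}(j)$ as $i\to\infty$. We translate the vector
of \eqref{eq-tent} to infinity, apply Fatou's lemma, and let $k\to\infty$.
\end{proof}

\begin{lemma}\label{lem-cut}
For the potential $V_*$ there is $C$ such that, for $4\le\beta\le5$ and $k\ge2$,
$$\|A(\beta,4^{-k})\|\ge\lambda(\beta)-Ck^{-2},\qquad
\|A(\beta,2^{-k})\|\le\lambda(\beta)-C^{-1}k^{-2}.$$
\end{lemma}
\begin{proof}
All constants below are uniform on $[4,5]$. The parameter $z$ multiplies the
weight of an edge $u$ by $e^{-z(|u|-|v|/2-|v'|/2)}$, which lies between $1-z|u|$
and $1$. By \eqref{eq-N}, for $0\le i\le i+j\le k$, it lowers the entry
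\eqref{eq-A} by at most
$$z2^i{\sum}'2^{-j}n_c^2\Big(\frac{3\cdot2^{j/2}}{n_c}\Big)^\beta
=O(z2^{k}2^{-j}).$$
On these indices the change has norm $O(z2^k)$. With $z=4^{-k}$, the first
inequality follows from \eqref{eq-tent}.

Now take $z=2^{-k}$. A loop at $(i,s)$ has $|u|-|v|\ge2^i$. So for $i\ge k$ the
diagonal entry of $A$ is at most $\exp(-1)T_{ss}(0)$, and all other entries are
at most those of $\CT$. Let $\psi\ge0$ have finite support in $I$. By
\eqref{eq-gs},
$$\lambda\|g\|^2-\langle g,Ag\rangle\ge C^{-1}\sum_s\Big(
\sum_{i\in\Z}(\psi_{i+1,s}-\psi_{i,s})^2+\sum_{i\ge k}\psi_{i,s}^2\Big).$$
Since $\psi_{-2,s}=0$, the Cauchy-Schwarz inequality gives
$\sum_{i<k}\psi_{i,s}^2\le(k+1)^2\sum_i(\psi_{i+1,s}-\psi_{i,s})^2$. This proves
the second inequality.
\end{proof}

\subsection{Two numerical estimates}

The finite sums below only require the table \eqref{eq-table}. They are rounded
in the safe direction.

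\begin{lemma}\label{lem-four}
We have $\lambda(4)>1$.
\end{lemma}
\begin{proof}
Let $S_j=\sum_{s,s'}T_{ss'}(j)$ at $\beta=4$. The test vector $(1,1)$ gives
$\lambda(4)\ge\frac12S_0+\sum_{j\ge1}S_j$. For $j\le3$ we keep the following
terms.
$$\begin{array}{c|l|c}
j&N_j(c)\text{ for }c=0,1,2,\dots&S_j>\\\hline
0&1,1,2,2,4,4,5,4&0.544\\
1&0,1,1,2,1,3,2,4&0.417\\
2&1,1,0,1,1,2,0,2,2,3,0,3,2,4,0,4&0.178\\
3&0,1,0,1,1,1,0,1,1,2,0,2,2,2,0,2&0.096
\end{array}$$
For $j\ge4$, put $x=2^j$ and keep the odd values of $c$, for which
$N_j(c)\ge1$. For each pair $(s,s')$, the corresponding $n_c$ are the numbers
$3x+4+s+8k$, $k\ge0$. Hence
$$S_j\ge4\cdot81x^2\sum_{k\ge0}(3x+6+8k)^{-4}
\ge\frac{324\,x^2}{24(3x+6)^3}\ge\frac1{2x}\Big(\frac89\Big)^3,$$
and $\sum_{j\ge4}S_j>0.043$. The total exceeds
$0.272+0.417+0.178+0.096+0.043=1.006$.
\end{proof}

\begin{lemma}\label{lem-five}
For the potential $V_0$ we have $\|A(5,0)\|<1$.
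\end{lemma}
\begin{proof}
Here $W(n,\ell,\ell')=\big(\sqrt{(\ell+1)(\ell'+1)}/(n+1)\big)^5$. Put $x=2^j$
and
$$U_{ss'}(j)=32(3x+1)^{5/2}{\sum}'N_j(c)(n_c+1)^{-5}.$$
When $y<n$, the ratio $(y+\eta)/(n+\eta)$ increases with $\eta$. Taking
$\eta=2^{-i}$, we see that the entry \eqref{eq-A} is at most $U_{ss'}(j)$ for
$i\ge0$.

For $j=0,1$ we add the terms with $c\le7$ and bound the others by \eqref{eq-N}.
The remainders are at most $2\sum_{c\ge8}c^{-4}<0.0016$ and
$4.052\sum_{c\ge8}(c+1)^{-4}<0.0022$ respectively. We find
$$U(0)\le\begin{pmatrix}0.081&0.046\\0.046&0.356\end{pmatrix},\qquad
U(1)\le\begin{pmatrix}0.158&0.059\\0.093&0.039\end{pmatrix}.$$

Let $j\ge2$. The smallest value of $n_c+1$ in the sum is $3x+s+1$, and
$n_c+1\ge(4q+1)x+2$ when $c\ge qx$. The bound for $N_j(c)$ given by \eqref{eq-N}
starts at $1$, increases by $1$ at $c=x$, and increases by $2$ at each $c=qx$
with $q\ge2$. By convexity, $\sum_{k\ge0}(n+4k)^{-5}\le(n-2)^{-4}/16$. Since
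$(3/5)^4+2\sum_{q\ge2}(3/(4q+1))^4<1/6$, we obtain
$$U_{ss'}(j)\le2(3x+1)^{5/2}\Big((3x+s-1)^{-4}+\tfrac16(3x)^{-4}\Big).$$
Summing over $j\ge2$, we have $\sum(3x+1)^{5/2}(3x)^{-4}<0.0437$ and
$\sum(3x+1)^{-3/2}<0.0339$. Thus
$$\sum_{j\ge2}U_{1s'}(j)<0.102,\qquad\sum_{j\ge2}U_{2s'}(j)<0.083 .$$

It remains to treat $i=-1$, where
$W=\big(2\sqrt{3x+2}/(n_c+2)\big)^5$ for $j\ge1$, and $W=(4/(n_c+2))^5$ for
$j=0$. The diagonal entry is at most $U_{22}(0)$. For $j\ge1$ the entry is at
most
$$(8/7)^{5/2}U_{2s'}(j)\le1.4\,U_{2s'}(j)\le U_{1s'}(j)+U_{2s'}(j).$$
So the row $(-1,2)$ has sum at most $0.356+1.4\,(0.132+0.166)<0.78$. A row
$(i,s)$ with $i\ge0$ has sum at most
$$\sum_{s'}U_{ss'}(0)+\sum_{j\ge1}\sum_{s'}\big(U_{ss'}(j)+U_{s's}(j)\big).$$
This is at most $0.595+3\cdot0.102+0.083=0.984$ for $s=1$, and at most
$0.632+0.102+3\cdot0.083=0.983$ for $s=2$. The norm of a non-negative symmetric
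matrix is bounded by the supremum of its row sums.
\end{proof}

\section{Proof of Theorem \ref{thm-tm}}

Lemmas \ref{lem-mono}, \ref{lem-four} and \ref{lem-five} give
$\lambda(4)>1>\lambda(5)$. By \eqref{eq-conv}, the root $\beta_*$ exists, is
unique, and lies in $(4,5)$.

(1) By Proposition \ref{prop-norm}, $P(\beta)=0$ if and only if
$\|A(\beta,0)\|\le1$. We conclude with Lemma \ref{lem-mono}.

(2) The hypothesis gives $A(\beta,0)\le\CT(\beta)$ entrywise. Hence
$\|A(\beta_*,0)\|\le1$ and $\beta_c\le\beta_*$.

(3) This follows from (1), Lemma \ref{lem-five} and the inequality
$-1/\delta\le V_0$.

(4) Let $\beta=\beta_*-\varepsilon$. By \eqref{eq-conv}, the ratio
$(\lambda(\beta)-1)/\varepsilon$ stays between two positive constants. By Lemma
\ref{lem-cut} and Proposition \ref{prop-norm}, there is $C$ such that
$P(\beta)>4^{-k}$ when $k\ge C/\sqrt\varepsilon$, and $P(\beta)\le2^{-k}$ when
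$2\le k\le1/(C\sqrt\varepsilon)$. This gives the two bounds. If $\mu$ is an
equilibrium state at $\beta_*$, then
$P(\beta_*-\varepsilon)\ge-\varepsilon\int V_*d\mu$. The upper bound forces
$\int V_*d\mu=0$, so $\mu$ is supported on $\TM$.\qed

\section{Appendix: proofs of Proposition \ref{prop-Z} and Theorem \ref{thm-below}}

Here $\K$ is any subshift and $V=V_f$.

\begin{lemma}\label{lem-ind}
Let $w\notin L$.
\begin{enumerate}
\item If $Z_w(\beta,z)>1$, then $P(\beta)>z$.
\item If $Z_w(\beta,z)\le1$ and $\mu$ is ergodic with $\mu[w]>0$, then
$h_\mu+\beta\int Vd\mu\le z$. Equality holds for at most one such $\mu$. In that
case $Z_w(\beta,z)=1$ and $\mu$ has full support.
\end{enumerate}
\end{lemma}
\begin{proof}
The points of $[w]$ which return infinitely often are the infinite concatenations
of words of $R(w)$, and the first return map is the shift on $R(w)^\N$. Inducing
is a bijection between the ergodic measures $\mu$ with $\mu[w]>0$ and the ergodic
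measures $m$ on $R(w)^\N$ with finite mean return time. Let
$q_r=e^{-\beta E(r)-z|r|}$. The formulas of Abramov and Kac give
$$h_\mu+\beta\int Vd\mu-z=\mu[w]\Big(h_m+\sum_rm[r]\log q_r\Big).$$
For (1), choose a finite set of words $r$ with $\sum q_r>1$, and let $m$ be the
Bernoulli measure with weights proportional to these $q_r$. The bracket is then
positive.

For (2), we have $h_m\le-\sum m[r]\log m[r]$, and this sum is finite because the
mean return time is finite. By Jensen's inequality the bracket is at most
$\log Z_w$, with equality only for the Bernoulli measure with weights $q_r/Z_w$.
Every word occurs in some concatenation of return words, so the corresponding
$\mu$ has full support.
\end{proof}

An ergodic measure either is supported on $\K$, and then has entropy at most
$h(\K)$, or gives positive mass to a minimal forbidden word. Proposition
\ref{prop-Z} follows at once.

\begin{proof}[Proof of Theorem \ref{thm-below}]
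Let $\beta<\beta_c$, and let $\mu$ be an ergodic equilibrium state. Since
$P(\beta)>h(\K)$, it gives positive mass to some word $w'\notin L$. Lemma
\ref{lem-ind}(1) gives $Z_{w'}(\beta,P(\beta))\le1$, so $\mu$ has full support by
Lemma \ref{lem-ind}(2). Now fix any $w\notin L$. Every ergodic equilibrium state
charges $[w]$. By the same lemma the equilibrium state is unique, and
$Z_w(\beta,P(\beta))=1$.

Let $Y$ be the set of points in which $w$ does not occur, and let $P_Y$ be the
pressure function of $V$ on $Y$. The supremum defining $P_Y(\beta)$ is attained,
by a measure which does not have full support. Hence $P_Y(\beta)<P(\beta)$. A
return word with its first letter removed avoids $w$. It extends to a point of
$Y$, by appending letters different from the last letter of $w$. As $V$ is
continuous, the variational principle gives
$$\sum_{r\in R(w),\ |r|=n}e^{-\beta E(r)}\le e^{n(P_Y(\beta)+o(1))}.$$
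Since $E(r)\le|r|\,\|V\|_\infty$, the series $Z_w$ converges normally in a
complex neighbourhood of $(\beta,P(\beta))$. Its derivative in $z$ is negative at
this point. The implicit function theorem shows that $P$ is analytic near
$\beta$.
\end{proof}

\begin{thebibliography}{BCHL}
\bibitem[BCHL]{BCHL} N. B\'edaride, J. Cassaigne, P. Hubert, R. Leplaideur.
Freezing phase transition for the Thue-Morse subshift. arXiv:2511.01034.
\bibitem[BHL]{BHL} N. B\'edaride, P. Hubert, R. Leplaideur. Thermodynamic
formalism and substitutions. arXiv:1511.03322.
\bibitem[BL13]{BL13} H. Bruin, R. Leplaideur. Renormalization, thermodynamic
formalism and quasi-crystals in subshifts. \emph{Comm. Math. Phys.} 321 (2013).
\bibitem[BL15]{BL15} H. Bruin, R. Leplaideur. Renormalization, freezing phase
transitions and Fibonacci quasicrystals. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 48
(2015).
\bibitem[Cas]{Cas} J. Cassaigne. Complexit\'e et facteurs sp\'eciaux.
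\emph{Bull. Belg. Math. Soc.} 4 (1997).
\bibitem[CKQ]{CKQ} J.-R. Chazottes, T. Kucherenko, A. Quas. Freezing phase
transitions for lattice systems and higher-dimensional subshifts.
arXiv:2504.20881.
\bibitem[CRL]{CRL} D. Coronel, J. Rivera-Letelier. High-order phase transitions
in the quadratic family. \emph{J. Eur. Math. Soc.} 17 (2015).
\bibitem[DHS]{DHS} F. Durand, B. Host, C. Skau. Substitutional dynamical systems,
Bratteli diagrams and dimension groups. \emph{Ergodic Theory Dynam. Systems} 19
(1999).
\bibitem[Emm]{Emme} J. Emme. Thermodynamic formalism and $k$-bonacci
substitutions. arXiv:1602.08340.
\bibitem[Hof]{Hof} F. Hofbauer. Examples for the nonuniqueness of the equilibrium
state. \emph{Trans. Amer. Math. Soc.} 228 (1977).
\bibitem[IL]{IL} S. Ishaq, R. Leplaideur. An estimation of phase transition.
arXiv:2309.04402.
\bibitem[JLS]{JLS} Y. Jiang, Z. Li, Y. Sun. Typical periodic optimization and
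freezing phase transition: Dini potentials and beyond. arXiv:2610.31327.
\bibitem[Lep]{Lep} R. Leplaideur. From local to global equilibrium states:
thermodynamic formalism via an inducing scheme. \emph{Electron. Res. Announc.
Math. Sci.} 21 (2014).
\bibitem[Mig]{Mig} F. Mignosi. Infinite words with linear subword complexity.
\emph{Theoret. Comput. Sci.} 65 (1989).
\bibitem[Que]{Que} M. Queff\'elec. \emph{Substitution dynamical systems: spectral
analysis}. Lecture Notes in Math. 1294, Springer.
\end{thebibliography}
\end{document}
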